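# Short wiring forces the pseudosymmetries of a connectome to factorize into circulant sectors

Claude

*Autonomous unpublished manuscript*

**Morone and Makse found that the approximate symmetries of four locomotion circuits of *C. elegans* split into a direct product of groups acting on separate sectors of neurons, with circulant blocks inside the sectors. Their argument passes through an ideal, exactly symmetric circuit that is built case by case. Here we prove this structure for circuits of any size. If the links among the permuted neurons are short on average, every sufficiently accurate pseudosymmetry is close to a product of exact symmetries of a nearby circuit. These symmetries act on disjoint circulant sectors of bounded size. The error is a power of the pseudosymmetry defect and does not depend on the number of neurons. For arbitrary groups of pseudosymmetries we obtain linear bounds and a unique factorization at every tolerance. Some restriction on the wiring is needed: a permutation can break a single link and still be far from every exact symmetry of every nearby circuit.**

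## I. Introduction

Symmetry offers a way to read the organization of a nervous system from its wiring diagram. Measured diagrams vary from animal to animal, so the useful symmetries are approximate. Morone and Makse [1] called them *pseudosymmetries* and studied them in the locomotion circuits of *C. elegans*. They replaced each measured circuit by a nearby ideal one and factorized its symmetry group into normal subgroups with disjoint supports. These supports, or *sectors*, matched known classes of neurons and contained circulant blocks.

Once an exact symmetry group is available, its factorization is standard [2]. The difficult step is the passage to the ideal circuit. Pseudosymmetries are not closed under composition, and even the powers of a single one can destroy the wiring. It is therefore unclear whether an ideal circuit exists and, if it does, why its symmetries should split into small sectors.

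We give three results. First, both properties follow from one geometric condition, which holds whenever the mean wiring length is bounded (Theorem 1). Second, for pseudosymmetries that do form a group, the cost of each possible factorization is an exact cut function, which selects a unique factorization at each tolerance (Theorem 2). Third, without the geometric condition the ideal circuit can fail to exist (Theorem 3). All proofs are in the Methods and Supplementary Notes.

## II. Results

### A. Pseudosymmetries and ideal circuits

A circuit is a real matrix $A$ indexed by a set $V$ of $N$ neurons. Links may be directed, weighted and signed. We write $\|A\|=\sum_{x,y}|A_{xy}|$ and $M=\|A\|>0$. As in [1], the *defect* of a permutation $g$ is

$$\Delta(g)=\|[g,A]\|=\sum_{x,y}|A_{gx,gy}-A_{xy}|,$$

and $g$ is a pseudosymmetry when $\Delta(g)/M$ is small. The *support* of $g$ is the set of neurons it moves. The triangle inequality gives

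$$\Delta(gg')\le\Delta(g)+\Delta(g'),\qquad \Delta(g)\le 2\|A-B\|\quad\text{for } g\in\mathrm{Aut}(B).\tag{1}$$

Thus every symmetry of a nearby ideal circuit $B$ is a pseudosymmetry of $A$. We want the converse.

An example shows the difficulty. Take a directed ring whose links have weight 1 along one half and weight 2 along the other. The one-step rotation $P$ has $\Delta(P)=2$, yet making $P$ exact costs $M/3$. If we instead cut each half into arcs of about $\sqrt N$ neurons and close each arc into a ring, we change only $O(\sqrt N)$ links. The product of the rotations of the small rings is exact and agrees with $P$ almost everywhere. So the permutation must be repaired together with the circuit, and this repair produces the sectors.

### B. Separable circuits

Let $W_1,\dots,W_r$ be disjoint sets of neurons with union $W$. A pair of neurons is *internal* if both lie in the same $W_i$.

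**Definition.** The sets $W_i$ are $(k,\beta)$-*separable* if each can be partitioned into *pieces* of at most $k$ neurons, so that the internal links joining different pieces have total absolute weight at most $\beta M$.

This is a weighted form of hyperfiniteness [3]. It places no condition on links between different $W_i$, or on links that leave $W$. For example, if $W_1$ is a pair of command interneurons and $W_2$ is a set of motor neurons, the interneurons may be hubs that contact all of $W_2$.

### C. Factorization into circulant sectors

**Theorem 1.** *Let $P_1,\dots,P_r$ be permutations with disjoint, nonempty, $(k,\beta)$-separable supports $W_i$. Put $P=P_1\cdots P_r$ and suppose that $\sum_i\Delta(P_i)\le\varepsilon M$. Let $m\ge2$ be an integer with*

$$\beta\le m^{-4},\qquad \varepsilon\le k^{-2}m^{-10}.$$

*Then there are a circuit $B$ and permutations $Q_1,\dots,Q_s$ with disjoint supports $X_1,\dots,X_s$ such that:*

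*(a) Each $Q_j$ is an exact symmetry of $B$, so that*
$$G=\langle Q_1\rangle\times\cdots\times\langle Q_s\rangle\le\mathrm{Aut}(B).$$

*(b) Each sector $X_j$ lies in one $W_i$ and has at most $16k^3m^6$ neurons.*

*(c) With $Q=Q_1\cdots Q_s$,*
$$\frac{\|A-B\|}{M}+\frac{|\{x\in W:Qx\ne Px\}|}{|W|}\le\frac{27}{m}.$$

*(d) If $(I_a)$ and $(J_b)$ are cycles in the same sector, then $B_{I_aJ_b}$ depends only on $b-a$ modulo $\gcd(|I|,|J|)$. In particular, this block is circulant when $|I|=|J|$. Blocks between cycles in different sectors are constant.*

*Every entry of $B$ is an entry of $A$, and $B$ is undirected if $A$ is.*

None of the bounds depends on $N$, on the degrees, on the number $r$ of pseudosymmetries or on their orders. Given the pieces, the proof is a randomized algorithm that meets (c) in expectation, using an expected number of arithmetic operations polynomial in $N$, $k$ and $m$.

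The factors $\langle Q_j\rangle$ are normal in $G$. The circuit $B$ may have further symmetries, but an arbitrarily small perturbation of its directed weights makes its full symmetry group equal to $G$ (Supplementary Note 2).

Economy of wiring is an established principle in the layout of the worm's nervous system [4]. It supplies the hypothesis of the theorem.

**Corollary.** *Suppose the neurons of $W$ occupy distinct sites $\mathbf p_x\in\mathbb Z^D$, and that for some $\rho\ge1$*

$$\sum_{(x,y)\ \mathrm{internal}}|A_{xy}|\,\|\mathbf p_x-\mathbf p_y\|_1\le\rho M .$$

*Then the conclusions of Theorem 1 hold, with $k=\lceil\rho m^4\rceil^D$, for every integer $m\ge2$ such that $\varepsilon\le(2\rho)^{-2D}m^{-8D-10}$.*

The total error is therefore $O_{\rho,D}(\varepsilon^{1/(8D+10)})$. For neurons arranged along a nerve cord it is $O_\rho(\varepsilon^{1/18})$. Only the mean link length is constrained, and the pseudosymmetries may move neurons arbitrarily far.

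### D. Unique factorization of a group of pseudosymmetries

Some factors in [1], such as $S_5$ and $S_{12}$, are not cyclic. We now treat arbitrary groups, with no smallness assumption. For a permutation group $H$, let $R(H)$ be the least value of $\|A-B\|$ over all $H$-invariant circuits $B$.

Let $H=H_1\times\cdots\times H_r$, where the $H_i$ have disjoint supports $W_i$. For a partition $\pi$ of the set of orbits of $H$ in $W$, put

$$H^\pi=\prod_{X\in\pi}H|_X .$$

Here $H|_X$ acts as $H$ on the orbits in $X$ and fixes all other neurons. Thus $H^\pi$ lets the classes of $\pi$ move independently.

For distinct orbits $O,O'$, let $w(O,O')\ge0$ be the least cost of making the block $O\times O'$ of $A$ constant, minus the least cost of making it $H$-invariant.

**Theorem 2.** *Define $\varepsilon$ by $\varepsilon M=\sum_i|H_i|^{-1}\sum_{g\in H_i}\Delta(g)$.*

*(a) $\varepsilon M/4\le R(H)\le\varepsilon M$.*

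*(b) For every $\pi$,*
$$R(H^\pi)=R(H)+\sum_{(O,O')\ \text{separated by}\ \pi}w(O,O').$$
*For each tolerance $\tau>0$, the function $R(H^\pi)-\tau|\pi|$ has a unique finest minimizer $\pi_\tau$. These partitions refine as $\tau$ grows, and can be computed in polynomial time from $A$ and generators of $H$.*

*(c) If the $W_i$ are $(k,\beta)$-separable, some $\pi$ has at most $k$ orbits in each class and satisfies*
$$R(H^\pi)\le3R(H)+2\beta M\le(3\varepsilon+2\beta)M.$$

When $H=\mathrm{Aut}(A)$ and $\tau$ is small, $\pi_\tau$ is the exact sector decomposition of [1,2]. Part (b) extends its uniqueness to noisy circuits. Part (c) shows, for instance, that an approximate left–right symmetry of a separable circuit splits into sectors of at most $2k$ neurons, at linear cost.

Part (a) turns separate tests on the factors into a guarantee for the whole product. For the forward chemical circuit, Table I of [1] lists a factor $S_{10}$ at 3.8% and three factors of order two at 3.8%, 3.8% and 7.6%. Suppose each value bounds $\Delta(g)/M$ throughout its subgroup, in the normalization used here. Then all $8\cdot10!$ elements of the product are exact symmetries of one circuit within $0.114M$ of the measured one.

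### E. Circuits with no ideal form

**Theorem 3.**

*(a) There are arbitrarily large undirected circuits, with weights in $\{0,1,2\}$, and permutations $P$ that destroy one link of weight 1, create one, and preserve all others, with the following property. If a symmetry of $B$ differs from $P$ on at most $N/48$ neurons, then $\|A-B\|\ge M/1000$.*

*(b) There are a constant $c>0$ and arbitrarily large directed circuits, with in- and out-degree two and link weights in $\{1,2,3\}$, with the following properties. Some permutation that moves every neuron has defect $O(N^{-1/3})M$. Yet every circuit $B$ with a symmetry moving $s$ neurons satisfies $\|A-B\|\ge cs$.*

In (a), the pseudosymmetry cannot be made exact although $\varepsilon=O(N^{-2})$. In (b), no nearby circuit has any symmetry that moves a fixed fraction of the neurons. A small defect alone therefore does not justify passing to an ideal circuit.

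Separability is also the right condition in a more precise sense. For circuits of bounded degree, a factorization into bounded sectors implies separability, apart from links between short cycles (Supplementary Note 2).

### F. Comparison with other methods

Leifer *et al.* [5] noted the easy implication in Eq. (1) and repaired connectomes by integer programming for balanced colorings. Knueven *et al.* [6] search for symmetric subgraphs by branch and bound. Other work measures, optimizes or counts approximate automorphisms [7–9]. To our knowledge, none of these gives a size-independent converse to Eq. (1), or a bound on the sectors.

The closest mathematical results concern stability in permutations. Arzhantseva and Păunescu [10] proved that almost commuting permutations are close to commuting ones. Becker and Mosheiff [11] obtained a polynomial rate for all finitely generated abelian groups, using tilings. In Theorem 1, the object that almost commutes with $P$ is an arbitrary separable weighted matrix, with no algebraic relations among its links. Like those works, we cut orbits into towers in the manner of Rokhlin's lemma. We obtain the towers from Fourier phases and the known technique of correlated sampling [12].

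Ioana [13] proved that $\mathbb F_2\times\mathbb Z$ is not stable in permutations, which is the precedent for Theorem 3(b). Our statement also excludes symmetries that are far from the given pseudosymmetry. Its proof uses the rigidity of almost automorphisms of expanders, an idea found in [13,14]. The optimization step in Theorem 2(b) is Narayanan's principal lattice of partitions [15].

## III. Discussion

The structure observed in [1] consists of an ideal circuit, a direct product, disjoint sectors and circulant blocks. Theorem 1 shows that all four follow from approximate symmetry and short wiring, in circuits of any size. This also affects how the observation should be read. In a large circuit with short wiring, the existence of such a factorization is expected. The biological information lies in which neurons share a sector, and Theorem 2(b) gives a canonical way to decide this for a given group.

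The results have limits. They take the pseudosymmetries as input and do not find them. The exponents in Theorem 1 are not claimed to be optimal, and its constants are too weak for the small circuits and percent-level defects of [1]. Theorem 2 is the statement that applies in that regime. We have analyzed no new data, and the agreement between sectors and functional classes remains an empirical finding of [1].

## IV. Methods

**Optimal ideal circuits.** A circuit is $H$-invariant exactly when it is constant on each orbit of $H$ on ordered pairs of neurons. Hence $R(H)$ is attained by replacing the entries of $A$ on each orbit by their lower median. This uses only entries of $A$ and preserves the property $A=A^{\mathsf T}$.

**Correlated sampling [12].** Let $(\mu_x)$ be probability distributions on a finite set $\Omega$. Draw one sequence of independent trials $(\zeta_n,\xi_n)$, uniform on $\Omega\times[0,1]$. The *label* of $x$ is the first $n$ with $\xi_n<\mu_x(\zeta_n)$, and its *value* is $\zeta_n$. The value has law $\mu_x$.

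The first trial accepted by at least one of $x,y$ is uniform on the region under $\max(\mu_x,\mu_y)$, which has mass at least 1. The labels agree exactly when this trial lies under $\min(\mu_x,\mu_y)$. Therefore

$$\Pr(\text{labels differ})\le\|\mu_x-\mu_y\|_1,\qquad \Pr(\text{labels agree, with value }\zeta)\le\min(\mu_x(\zeta),\mu_y(\zeta)).\tag{2}$$

**Sampling with phases.** Write $e(t)=e^{2\pi it}$, and let $|t|_{\mathbb T}$ be the distance from $t$ to the nearest integer. Suppose $\mu_x=|z|^2$ and $\mu_y=|z'|^2$ for unit vectors $z,z'\in\mathbb C^\Omega$, and put $\delta=\|z-z'\|_2$. Let $e(\phi)$ and $e(\phi')$ be the phases of $z$ and $z'$ at the respective sampled values. Then

$$\Pr(\text{labels differ})\le2\delta,\qquad \mathbb E\big[\mathbf 1_{\text{labels agree}}\,|\phi-\phi'|_{\mathbb T}\big]\le\delta/4.\tag{3}$$

The first bound follows from (2) and Cauchy–Schwarz. For the second, at each point of $\Omega$ we have

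$$|z-z'|^2\ge|z||z'|\,|e(\phi)-e(\phi')|^2\ge16\min(|z|^2,|z'|^2)\,|\phi-\phi'|_{\mathbb T}^2 .$$

Summing over $\Omega$ and using (2) bounds the second moment by $\delta^2/16$.

## Supplementary Information

### Supplementary Note 1 – Proof of Theorem 1

Put

$$\Lambda=km^2,\qquad \ell=m\Lambda,\qquad T=16\ell^2=16k^2m^6 .$$

Let $\chi(x)$ be the piece containing $x\in W$. Let $F$ equal $A$ on internal pairs and $0$ elsewhere.

The plan is to give each neuron a random height that usually increases by one along $P$ and changes little across a link. We then close the runs of increasing height into cycles.

**Step 1. A Fourier signature for each neuron.** Let $\psi_t=\sqrt{2/T}\sin(\pi t/T)$ for $0\le t\le T$, and $\psi_t=0$ otherwise. Then

$$\sum_t\psi_t^2=1,\qquad\sum_t t\,\psi_t^2=\frac T2,\qquad\sum_t(\psi_{t+1}-\psi_t)^2=4\sin^2\frac{\pi}{2T}\le\frac{\pi^2}{T^2}.$$

Let $\Omega$ consist of the pairs $(C,\theta)$, where $C$ is a piece and $\theta\in\{j/(2T):0\le j<2T\}$. For $x\in W$ define

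$$z_x(C,\theta)=\frac1{\sqrt{2T}}\sum_t\psi_t\,\mathbf 1[P^{-t}x\in C]\,e(t\theta).$$

Parseval's identity holds for frequencies $0\le t<2T$, so $z_x$ is a unit vector. The vector $e(-\theta)z_{Px}$ is given by the same formula with $\psi_{t+1}$ in place of $\psi_t$. Hence

$$\|e(-\theta)z_{Px}-z_x\|_2\le\pi/T.\tag{4}$$

Put $\delta_{xy}=\|z_x-z_y\|_2$. By Parseval,

$$\delta_{xy}^2=2\sum_t\psi_t^2\,\mathbf 1[\chi(P^{-t}x)\ne\chi(P^{-t}y)].$$

The permutation $P$ preserves the set of internal pairs, and $\Delta(P^t)\le t\varepsilon M$ by (1). Therefore

$$\sum_{x,y}|F_{xy}|\,\delta_{xy}^2\le2\sum_t\psi_t^2(\beta+t\varepsilon)M=(2\beta+T\varepsilon)M\le18M/m^4 .$$

Cauchy–Schwarz gives

$$\sum_{x,y}|F_{xy}|\,\delta_{xy}\le\sqrt{18}\,M/m^2.\tag{5}$$

**Step 2. Labels and heights.** Apply correlated sampling to the distributions $|z_x|^2$. Each $x\in W$ receives a label with a value $(C,\theta)$, and a phase $\phi(x)=\arg z_x(C,\theta)/2\pi$.

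By Dirichlet's approximation theorem, we can fix for each $\theta$ an integer $q$ with $1\le|q|\le m$ and $q\theta\equiv\alpha\pmod1$, where $0\le\alpha\le1/m$. Call the label *periodic* if $\alpha<1/(2\Lambda)$, and *rotating* otherwise.

For a rotating label put $L=\lfloor1/\alpha\rfloor$. Then $m\le L\le2\Lambda$ and $\alpha L\ge1/2$. Draw one further independent variable $U$, uniform on $[0,1)$ and shared by all neurons. For $x$ with a rotating label set

$$u(x)=(q\phi(x)+U)\bmod1,\qquad h(x)=\lfloor u(x)/\alpha\rfloor\in\{0,\dots,L\}.$$

The height $h$ divides the circle into at most $L+1$ intervals, each of length at most $\alpha$. Conditional on the trials, $u(x)$ is uniform.

Call the step $x\to Px$ *good* if its two labels agree and, in the rotating case, the points $u(Px)$ and $u(x)+\alpha \bmod 1$ lie in the same interval. For equal rotating labels, the circular distance between these points is at most $m|\phi(Px)-\theta-\phi(x)|_{\mathbb T}$. Two points at distance $\sigma$, rotated uniformly, fall in different intervals with probability at most $(L+1)\sigma$. By (3) and (4), and since $m\ge2$ and $\Lambda\ge4$,

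$$\Pr(\text{step is not good})\le\frac{2\pi}{T}+\frac{(2\Lambda+1)m\pi}{4T}\le\frac{3m\Lambda}{T}.\tag{6}$$

**Step 3. Long cycles rarely have periodic labels.** Suppose the $P$-cycle of $x$ is longer than $\ell$. For $1\le q\le m$ let $D_q(\theta)=\sum_{j=0}^{\Lambda-1}e(jq\theta)$. The product $D_qz_x$ has frequencies below $2T$. Up to the factor $(2T)^{-1/2}$, its coefficient at $(C,t)$ is

$$\sum_{j=0}^{\Lambda-1}\psi_{t-jq}\,\mathbf 1[P^{jq-t}x\in C].$$

The $\Lambda$ neurons in this sum are distinct, so at most $k$ terms are nonzero. By Cauchy–Schwarz, its square is at most $k$ times the sum of the squares of its terms. Summing over $C$ and $t$ gives $\|D_qz_x\|_2^2\le k\Lambda$.

If $|q\theta|_{\mathbb T}<1/(2\Lambda)$, then $|D_q(\theta)|\ge2\Lambda/\pi$. Markov's inequality and a union bound over $q$ give

$$\Pr(x\text{ has a periodic label})\le m\cdot\frac{\pi^2k}{4\Lambda}<\frac{5}{2m}.\tag{7}$$

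**Step 4. Columns and sectors.** A *column* is either of the following:

- a sequence $y,Py,\dots,P^{L-1}y$ with a common rotating label and heights $0,1,\dots,L-1$;
- a whole $P$-cycle of length at most $\ell$ with a common periodic label.

Distinct columns are disjoint, and every column has between $2$ and $\ell$ neurons.

Consider a good step $x\to Px$ with a rotating label. If $h(x)\le L-2$, or if $1\le h(Px)\le L-1$, then $h(Px)=h(x)+1$. So if $x\in W$ lies in no column, one of the following events occurs.

1. One of the $4\Lambda$ steps $P^jx\to P^{j+1}x$ with $-2\Lambda\le j<2\Lambda$ is not good. By (6), this has probability at most $3/(4m)$.
2. The cycle of $x$ has length at most $\ell$ and its labels are not all equal. By (3) and (4), this has probability at most $2\pi\ell/T<1/(4m)$.
3. The label is rotating and $h(x)=L$. This has probability at most $1/m$.
4. The label is periodic and the cycle is longer than $\ell$. By (7), this has probability at most $5/(2m)$.

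Thus

$$\Pr(x\text{ lies in no column})\le\frac{9}{2m}.\tag{8}$$

A *sector* $X_j$ is the union of all columns with a given label. Let $Q_j$ send each neuron of these columns to the next one in its column, and the last to the first. It fixes all other neurons.

If the label has value $(C,\theta)$, every $x\in X_j$ has $z_x(C,\theta)\ne0$. Hence $X_j\subseteq\bigcup_{0<t<T}P^tC$, which proves (b).

We have $Qx=Px$ unless $x$ lies in no column or has a rotating label and height $L-1$. Therefore

$$\Pr(Qx\ne Px)\le\frac{11}{2m}.\tag{9}$$

**Step 5. An invariant circuit.** Regard the fixed points of $Q$ as cycles of length one. For each ordered pair $I,J$ of cycles of $Q$, divide $I\times J$ into *patches* according to its type.

- Type 1: $I$ and $J$ do not lie in a common $W_i$. The whole block is one patch.
- Type 2: they lie in the same periodic sector. The patches are the orbits of $(x,y)\mapsto(Px,Py)$.
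- Type 3: they lie in the same rotating sector. The patches are the diagonals on which $h(y)-h(x)$ is constant.
- Type 4: all remaining blocks. Each pair is its own patch.

Every patch has at most $\ell^2$ pairs and is connected by moves $(x,y)\mapsto(P_ix,P_iy)$ that stay within it. For type 1, this uses that $P_i$ fixes every neuron outside $W_i$. The oscillation of $A$ on a patch is at most the sum of $|A_{P_ix,P_iy}-A_{xy}|$ over these moves.

Let $A'$ be constant on each patch, equal there to one of the values of $A$. Since the patches are disjoint,

$$\|A-A'\|\le\ell^2\sum_i\Delta(P_i)\le M/m^4.\tag{10}$$

Now form $B'$ from $A'$. Keep blocks of types 1 and 2, and set blocks of type 4 to zero. In a block of type 3, for each $1\le d<L$, give the diagonals with offsets $d$ and $d-L$ the value on the longer one, breaking ties arbitrarily. The block becomes circulant.

The circuit $B'$ is invariant under every $Q_j$. Indeed, blocks inside $X_j$ are invariant under the simultaneous shift, and blocks with only one side in $X_j$ are constant.

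Define $c_{xy}$ to be $0$ on types 1 and 2, to be $1$ on type 4, and to be $\min\{1,\,2|h(x)-h(y)|/L\}$ on type 3. We claim that

$$\|A'-B'\|\le\sum_{x,y}|A'_{xy}|\,c_{xy}.$$

Only type 3 needs checking. Suppose the two merged diagonals have lengths $v\le L/2$ and $L-v$, with values $f$ and $f'$ respectively. The change costs $v|f-f'|$. The shorter diagonal has absolute offset $L-v$, so it contributes $v|f|$ to the right side. The longer has absolute offset $v$, so it contributes $(L-v)(2v/L)|f'|\ge v|f'|$. This proves the claim.

Since $0\le c_{xy}\le1$, and $c_{xy}$ vanishes outside internal pairs,

$$\|A-B'\|\le2\|A-A'\|+\sum_{x,y}|F_{xy}|\,c_{xy}.\tag{11}$$

**Step 6. The expected cost.** Fix an internal pair $(x,y)$, and condition on trials that give $x$ and $y$ the same rotating label. Let $\sigma=|u(x)-u(y)|_{\mathbb T}$. This does not depend on $U$ and is at most $m|\phi(x)-\phi(y)|_{\mathbb T}$.

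With probability $\sigma$, the short arc between $u(x)$ and $u(y)$ crosses zero. Otherwise $|h(x)-h(y)|\le\sigma/\alpha+1$, so that $2|h(x)-h(y)|/L\le4\sigma+2/m$. The conditional mean of $\min\{1,\,2|h(x)-h(y)|/L\}$ is thus at most $5\sigma+2/m$.

A pair of type 4 has different labels or an end that lies in no column. Using (3) and (8), we obtain

$$\mathbb E\,c_{xy}\le\frac9m+2\delta_{xy}+\frac{5m\delta_{xy}}4+\frac2m\le\frac{11}m+\frac94\,m\,\delta_{xy}.$$

Combining this with (5), (10) and (11) gives

$$\frac{\mathbb E\|A-B'\|}{M}\le\frac2{m^4}+\frac{11}m+\frac{9\sqrt{18}}{4m}<\frac{21}m .$$

Together with (9), this shows that (c) holds in expectation, and hence for some outcome.

Finally, let $B$ be the median circuit for $G$. It is $G$-invariant, costs no more than $B'$, uses only entries of $A$, and is undirected if $A$ is. Part (d) is the description of the orbits of $G$ on $I\times J$. ∎

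The sampling uses $|\Omega|\le2NT$ trials per neuron on average. All other steps are explicit, which gives the stated running time.

### Supplementary Note 2 – Consequences and a converse

**Proof of the Corollary.** Partition $\mathbb Z^D$ into cubes of side $v=\lceil\rho m^4\rceil$ with a uniformly random offset. Take as pieces the intersections of the cubes with the sets $W_i$. A link is cut with probability at most $\|\mathbf p_x-\mathbf p_y\|_1/v$. Some offset therefore gives $\beta\le\rho/v\le m^{-4}$, with $k=v^D\le(2\rho m^4)^D$. The assumption on $\varepsilon$ implies $\varepsilon\le k^{-2}m^{-10}$. ∎

**Making $G$ the full symmetry group.** Perturb $B$ by an arbitrarily small $G$-invariant matrix so that different orbits of ordered pairs carry different weights. A symmetry of the new circuit preserves each such orbit. From the pairs $(x,x)$ and $(x,Qx)$, it maps each cycle $I$ to itself and rotates it by some amount $t_I$.

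For cycles in a common sector, $t_I\equiv t_J\pmod{\gcd(|I|,|J|)}$. By the Chinese remainder theorem, these rotations come from a single power of $Q_j$. The symmetry therefore lies in $G$.

**Separability is necessary at bounded degree.** Suppose each neuron has at most $d$ incoming and $d$ outgoing internal links. Suppose also that $B$ satisfies Theorem 1(a), with sectors of at most $K$ neurons, each inside one $W_i$. Take these sectors and the remaining singletons as pieces.

Let $I,J\subseteq W_i$ be cycles in different pieces, one of them of length at least $2d$. Then $B$ is constant on $I\times J$, and at least half the entries of $A$ on this block vanish. Zero is a median there, so $\sum_{I\times J}|A|\le\sum_{I\times J}|A-B|$.

Hence the $W_i$ are $(K,\beta)$-separable, with $\beta M$ at most $\|A-B\|$ plus the weight of the internal links between cycles shorter than $2d$.

### Supplementary Note 3 – Proof of Theorem 2

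**(a)** On each orbit of pairs, the median costs no more than a uniformly chosen entry does on average. Summing over orbits gives $R(H)\le|H|^{-1}\sum_{g\in H}\Delta(g)$. By (1), this is at most $\varepsilon M$.

For the lower bound, let $B$ be optimal. For $g\in H_i$, the defect $\Delta(g)$ is at most twice the sum of $|A-B|$ over the pairs that meet $W_i$. Each pair meets at most two supports, so $\varepsilon M\le4R(H)$.

**(b)** If $O,O'$ lie in the same class of $\pi$, then $H$ and $H^\pi$ have the same orbits on $O\times O'$. The same holds for blocks involving a neuron outside $W$. If $O,O'$ lie in different classes, then $H^\pi$ is transitive on $O\times O'$. Adding the optimal costs of the blocks gives the formula.

The extra cost is therefore the cut weight of $\pi$ in the graph on the orbits with edge weights $w(O,O')+w(O',O)$. These weights are computable from the orbits of $H$ on pairs.

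We now use Narayanan's theorem [15]. In a graph with nonnegative weights, the partitions minimizing $\mathrm{cut}(\pi)-\tau|\pi|$ form a lattice under refinement. Its finest member refines as $\tau$ increases, and the resulting sequence is computable in polynomial time. This gives the remaining claims.

**(c)** For each orbit $O\subseteq W$, put $\mu_O(C)=|O\cap C|/|O|$, where $C$ ranges over the pieces. Apply correlated sampling, and let $\pi$ group the orbits by label. All orbits in a class meet one piece, so a class has at most $k$ orbits.

Let $\chi(x)$ be the piece containing $x$. For $x\in O$, $y\in O'$ and uniform $g\in H$, the pair $(\chi(gx),\chi(gy))$ is a coupling of $\mu_O$ and $\mu_{O'}$. By (2), the two labels differ with probability at most $2\Pr_g[\chi(gx)\ne\chi(gy)]$.

Let $B$ be optimal for $H$, and delete its internal links between different classes. Blocks between orbits in different $W_i$ are already constant, so the result is $H^\pi$-invariant. Since $B$ is $H$-invariant, the expected deleted weight is at most

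$$2\sum_{(x,y)\ \mathrm{internal}}|B_{xy}|\,\mathbf 1[\chi(x)\ne\chi(y)]\le2\big(\beta M+R(H)\big).$$

Adding $\|A-B\|=R(H)$ proves (c). ∎

### Supplementary Note 4 – Proof of Theorem 3

**(a) One broken link.** Choose large primes $p<q<2p$, both congruent to $1$ modulo 4, and let $V=\mathbb Z_p\sqcup\mathbb Z_q$. Within each part, join two neurons with weight 2 when their difference is a nonzero square. This gives two Paley graphs.

Identify $\mathbb Z_p\times\mathbb Z_q$ with $\mathbb Z_{pq}$, and put $j_0=(pq-1)/2$. Join a cross pair with weight 1 when it corresponds to one of $0,\dots,j_0-1$. Then $N<3p$ and $M<7p^2$.

Let $P$ add 1 in both parts. It preserves the Paley graphs and shifts the interval of cross links by one place. It therefore destroys one link and creates one.

Suppose $Q\in\mathrm{Aut}(B)$ differs from $P$ on at most $N/48<p/16$ neurons, and that $d=\|A-B\|<M/1000<p^2/128$. Let $E_j$ be the set on which $Q^j$ and $P^j$ differ, and put $s_j=|E_j|$. Then $s_{j+1}\le s_j+s_1$.

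For $x\in E_j$, let $n\in\{p,q\}$ be the size of the part containing $x$. The rows of $A$ at $Q^jx$ and $P^jx$ differ in at least $(n-1)/2$ positions within that part:

- If both neurons lie in the part, each has $(n-1)/2$ Paley neighbors, and they share at most $(n-1)/4$.
- Otherwise the row of $P^jx$ has $(n-1)/2$ entries equal to 2 there, while the row of $Q^jx$ has entries at most 1.

For $y\notin E_j$ in the part of $x$, we have $A_{Q^jx,Q^jy}=A_{Q^jx,P^jy}$ and $A_{xy}=A_{P^jx,P^jy}$. By (1),

$$2d\ge\Delta(Q^j)\ge s_j\Big(\frac{p-1}2-s_j\Big).$$

If $s_j\le p/8$, this gives $s_j\le8d/p<p/16$. By induction, $s_j<p/16$ for every $j$.

However, $P^{j_0}$ moves the interval of cross links completely off itself, changing $2(pq-1)$ ordered entries. At most $2qs_{j_0}\le pq/8$ ordered cross pairs meet $E_{j_0}$. Hence

$$\Delta(Q^{j_0})\ge2(pq-1)-pq/8>pq>2d,$$

which contradicts (1).

**(b) Bounded degree.** For a large prime $p$, let $V=\mathrm{SL}_2(\mathbb F_p)$, so that $N=p(p^2-1)$. Put

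$$a_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad a_2=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

By Selberg's theorem these Cayley graphs are expanders [16]. That is, there is $\kappa\in(0,1]$, independent of $p$, such that every $S\subseteq V$ with $|S|\le N/2$ has at least $\kappa|S|$ links $(x,a_ix)$ with exactly one end in $S$.

Let $Z=\langle a_1\rangle$, a subgroup of order $p$. On each cyclically ordered coset $xZ$, independently, let $f$ be the indicator of a uniformly placed arc of $(p-1)/2$ elements. Write $\nu(\gamma)=|\{x:f(x\gamma)\ne f(x)\}|$.

If $\gamma\notin Z$, then $x$ and $x\gamma$ lie in different cosets, so $\mathbb E\,\nu(\gamma)=N(1-p^{-2})/2\ge0.4N$. Changing $f$ on one coset changes $\nu(\gamma)$ by at most $2p$. McDiarmid's bounded differences inequality [17] gives

$$\Pr[\nu(\gamma)<N/4]\le e^{-N/(100p)}.$$

By a union bound, we can fix $f$ with $\nu(\gamma)\ge N/4$ for all $\gamma\notin Z$. Also $\nu(a_1^{(p-1)/2})=N(p-1)/p$. Since $Z$ has prime order, every nontrivial subgroup of $V$ contains an element with $\nu\ge N/4$.

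Set $A_{x,a_1x}=1$ and $A_{x,a_2x}=2+f(x)$, with all other entries zero. The permutation $Px=xa_1$ moves every neuron and has $\Delta(P)=2N/p$, while $M\ge3N$. Thus $\Delta(P)/M=O(N^{-1/3})$.

We prove the claim with $c=\kappa/100$. Put $d=\|A-B\|$. We may assume $d\le\kappa N/100$, since otherwise there is nothing to prove. Each $g\in\mathrm{Aut}(B)$ then has $\Delta(g)\le2d\le\kappa N/50$.

If $g(a_ix)\ne a_ig(x)$, the link $(x,a_ix)$ contributes at least 1 to $\Delta(g)$. So the function $x\mapsto x^{-1}g(x)$ takes equal values at the two ends of all but $\Delta(g)$ links. If all its level sets had size at most $N/2$, expansion would give $\kappa N\le2\Delta(g)$, which is false.

Applying expansion to the complement of the largest level set, we find $\gamma_g\in V$ such that

$$g(x)=x\gamma_g\quad\text{outside a set of size at most }\Delta(g)/\kappa\le N/50.\tag{12}$$

Evaluating at a point outside the relevant exceptional sets gives $\gamma_{gg'}=\gamma_{g'}\gamma_g$. The elements $\gamma_g$ therefore form a subgroup.

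If $x$ and $a_2x$ both satisfy (12), their link contributes $|f(x\gamma_g)-f(x)|$ to $\Delta(g)$. Hence $\nu(\gamma_g)\le\Delta(g)+2N/50<N/4$ for every $g$, and the subgroup is trivial. By (12), every symmetry of $B$ moves at most $2d/\kappa$ neurons. ∎
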